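\documentclass{article}
\usepackage[a4paper, total={6.2in, 9.6in}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{0em}{ }
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\bfN}{\mathbf{N}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\undH}{\underline{\mathbf{H}}}
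\newcommand{\calH}{\mathcal{H}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\sfH}{\mathsf{H}}
\newcommand{\pa}[2]{\langle #1,#2^\vee\rangle}
\DeclareMathOperator{\kpf}{kpf}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tp}{top}

\title{Positive pre-canonical bases in all types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every root system we construct a family of bases of the spherical Hecke algebra that starts at the standard basis and ends at the canonical basis, and we prove that each member expands positively in all earlier ones. The transitions are built from extremal coefficients of antispherical Kazhdan--Lusztig polynomials. As a consequence, the Kostka--Foulkes polynomials of any type, including $E_8$, count paths with bounded steps and decreasing slopes, where the steps carry non-negative integer multiplicities taken from a finite table.
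\end{abstract}

\section{Introduction}

The pre-canonical bases of Libedinsky, Patimo and Plaza \cite{LPP} were designed to cut the computation of spherical Kazhdan--Lusztig polynomials into a sequence of simple positive stages. They do so in type $A$ \cite{PS}, but positivity already fails in type $D_4$. In this paper we obtain positive stages for every root system. The change we make is to order the stages by the eigenvalue of the Casimir operator instead of by height. They then turn out to be governed by the polynomials that describe tilting modules for quantum groups at roots of unity, and this is why they are positive.

\subsection{An example.}\label{sec:example}
The spherical Hecke algebra has a standard basis $\{\bfH_\lambda\}$ and a canonical basis $\{\undH_\lambda\}$, indexed by dominant weights. They are related by the Kostka--Foulkes polynomials:
\begin{equation}\label{eq:K}
\undH_\lambda=\sum_{\mu\le\lambda}K_{\lambda,\mu}(q)\,\bfH_\mu .
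\end{equation}
Take type $D_4$, with trivalent node $2$, and let $\lambda=\varpi_1+\varpi_3+\varpi_4$ and $\mu=\varpi_2$. The dominant weights strictly between them are $\kappa_i=2\varpi_i$ for $i=1,3,4$, and
\[
K_{\lambda,\kappa_i}=q+q^2+q^3,\qquad K_{\kappa_i,\mu}=q,\qquad K_{\lambda,\mu}=q+3q^2+2q^3+q^4 .
\]
The second pre-canonical basis of \cite{LPP} is $\bfN^2_\lambda=\sum_{\mu\le\lambda}q^{\hgt(\lambda-\mu)}\bfH_\mu$. The coefficient of $\bfN^2_\mu$ in $\undH_\lambda$ is $q-q^3$, which is not positive.

Think of the monomials of $K_{\lambda,\kappa_i}$ and $K_{\kappa_i,\mu}$ as steps. There are nine routes of two steps from $\lambda$ to $\mu$, and $K_{\lambda,\mu}$ has no room for all of them. To decide which ones count, we use the Casimir eigenvalue $c$. It drops by $4$ from $\lambda$ to $\kappa_i$ and by $2$ from $\kappa_i$ to $\mu$. Divide the drop by the exponent of $q$ and call the result the slope. The first step has slope $4$, $2$ or $4/3$, and the second has slope $2$. The routes with strictly decreasing slopes contribute $3q^2$. What is left of $K_{\lambda,\mu}$ is $q+2q^3+q^4$, which is positive. We will prove that this always happens.

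\subsection{Casimir bases.}
Let $\Phi$ be an irreducible reduced root system, with weight lattice $X$, dominant weights $X^+$ and Weyl group $W_f$. Let $w_0$ be the longest element of $W_f$ and $\rho$ the half-sum of the positive roots. Normalize the invariant inner product so that short roots satisfy $(\alpha,\alpha)=2$, and put
\[
c(\lambda)=\tfrac12(\lambda,\lambda+2\rho).
\]

\begin{definition}[Casimir bases]\label{def:B}
For a real number $\sigma>0$ and $\lambda\in X^+$, let $\bfB^\sigma_\lambda$ be the unique element of the spherical Hecke algebra of the form
\[
\bfB^\sigma_\lambda=\undH_\lambda+\sum_{\mu<\lambda}f_\mu\,\undH_\mu=\bfH_\lambda+\sum_{\mu<\lambda}g_\mu\,\bfH_\mu,\qquad f_\mu,g_\mu\in\bbZ[q],
\]
such that every monomial $q^d$ of $f_\mu$ satisfies $\sigma d<c(\lambda)-c(\mu)$, and every monomial $q^d$ of $g_\mu$ satisfies $\sigma d\ge c(\lambda)-c(\mu)$.
\end{definition}

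Existence and uniqueness are formal (Proposition \ref{prop:B}). The next theorem is the analogue, for all root systems, of the positivity conjecture of \cite{LPP}.

\begin{theorem}\label{thm:pos}
We have $\bfB^1_\lambda=\bfH_\lambda$, and $\bfB^\sigma_\lambda=\undH_\lambda$ for $\sigma\ge c(\lambda)$. For all $\sigma\ge\sigma'>0$,
\[
\bfB^\sigma_\lambda\in\sum_{\mu\le\lambda}\bbN[q]\ \bfB^{\sigma'}_\mu .
\]
\end{theorem}

\subsection{Paths and roots of unity.}\label{sec:paths}
A \emph{step} is a triple $(\lambda,\mu,d)$, where $\mu<\lambda$ are dominant weights and $d\ge1$ is an integer. Its \emph{slope} is $(c(\lambda)-c(\mu))/d$. A \emph{path} from $\lambda$ to $\mu$ is a sequence of steps $(\lambda_{i-1},\lambda_i,d_i)$, $1\le i\le n$, with $\lambda_0=\lambda$, $\lambda_n=\mu$ and \emph{strictly decreasing} slopes. There are unique integers $e(\lambda,\mu,d)$ such that, for all $\mu<\lambda$,
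\begin{equation}\label{eq:paths}
K_{\lambda,\mu}(q)=\sum_{\text{paths from $\lambda$ to $\mu$}}\ \prod_{i=1}^n e(\lambda_{i-1},\lambda_i,d_i)\,q^{d_i}.
\end{equation}
The coefficient of $\bfB^{\sigma'}_\mu$ in $\bfB^\sigma_\lambda$ is the same sum, restricted to paths whose slopes lie in $(\sigma',\sigma]$. Our main result identifies the integers $e$.

Let $\tau>0$ be rational. Let $W_\tau$ be the affine Weyl group generated by the reflections in the hyperplanes
\[
\{\xi\in X\otimes\bbR:\pa{\xi}{\alpha}=k\},\qquad \alpha\in\Phi,\quad k\in\bbZ,\quad \tfrac12\tau k(\alpha,\alpha)\in\bbZ .
\]
It depends only on the denominator of $\tau$. Its alcoves in the dominant chamber index the antispherical Kazhdan--Lusztig polynomials $n_{A',A}(v)$, which we normalize as in \cite{Soe}. Let $A_\lambda$ be the alcove that contains $t(\lambda+\rho)$ for $t$ slightly larger than $1$. Put
\[
n^\tau_{\mu,\lambda}=\begin{cases}n_{A_\mu,A_\lambda},&\text{if }\mu+\rho\in W_\tau(\lambda+\rho);\\ 0,&\text{otherwise,}\end{cases}
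\qquad\quad
L_\tau(\lambda)=\sum_{\alpha\in\Phi^+}\lfloor\tau(\lambda+\rho,\alpha)\rfloor .
\]
Under the usual restrictions on the order of the root of unity, the numbers $n^\tau_{\mu,\lambda}(1)$ are the multiplicities of Weyl modules in quantum tilting modules (see \cite{Soe}). We will not use this.

\begin{theorem}\label{thm:e}
Let $(\lambda,\mu,d)$ be a step, let $\tau$ be the inverse of its slope, and put
\[
j=2d-L_\tau(\lambda)+L_\tau(\mu).
\]
Then $n^\tau_{\mu,\lambda}(v)$ has degree at most $j$, and $e(\lambda,\mu,d)$ is its coefficient of $v^j$. In particular $e(\lambda,\mu,d)\ge0$, so there is no cancellation in \eqref{eq:paths}.
\end{theorem}

Although \eqref{eq:paths} computes infinitely many polynomials, it needs only finitely many numbers as input. Let $m$ be the height of the highest root, and let $g=\frac1{\operatorname{rank}\Phi}\sum_{\alpha\in\Phi^+}(\alpha,\alpha)$. In the simply laced case $g$ is the Coxeter number.

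\begin{theorem}\label{thm:finite}
The multiplicities $e$ have the following properties.
\begin{enumerate}
\item If $e(\lambda,\mu,d)\ne0$, then $d<(g+1)\,\ell(w_0)$ and $\hgt(\lambda-\mu)\le md$.
\item For fixed $\nu$ and $d$, the number $e(\lambda,\lambda-\nu,d)$ depends only on the signs of finitely many affine-linear functions of $\lambda$. Together with (1), this says that $e$ is given by a finite table for each root system.
\item If $\lambda+\rho$ lies on no hyperplane of $W_\tau$, where $\tau$ is the inverse of the slope, then $e(\lambda,\mu,d)$ is $0$ or $1$. It is decided by reading one reduced word (Proposition \ref{prop:regular}).
\end{enumerate}
\end{theorem}

\begin{remark}
We stop short of a charge statistic on crystals. When $\lambda+\rho$ lies on a hyperplane of $W_\tau$, our explicit formula for $e(\lambda,\mu,d)$ (Lemma \ref{lem:walks} and \eqref{eq:er}) has signs, and non-negativity rests on the positivity of Kazhdan--Lusztig polynomials. We have not computed the tables for the exceptional types. They must contain some subtle numbers: if $\Phi$ is simply laced with highest root $\theta$, then $e(\theta,0,d)$ is the multiplicity of $d$ as an exponent of $W_f$.
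\end{remark}

\begin{remark}
Plaza and Sagurie \cite{PS} proved the conjecture of \cite{LPP} in type $A$. Positivity with respect to $\bfN^2$ is also known in types $C_2$ \cite{PT} and $G_2$ \cite{MPR}. Its failure in type $D_4$ was found by Lecouvey and Lenart \cite{LL}, and types $D$ and $E$ are studied further in \cite{HS}. So the bases of \cite{LPP} had to be changed. The link with ours is that Definition \ref{def:B}, with $\hgt$ in place of $c$ and $\sigma=1$, produces $\bfN^2$. Also, the step $(\lambda,\lambda-\alpha,1)$ has slope $(\lambda+\rho,\alpha)-\frac12(\alpha,\alpha)$. Thus we sort the roots by their pairing with $\lambda+\rho$, where \cite{LPP} sorts them by height.

Positive formulas for $K_{\lambda,\mu}$ go back to Lascoux and Sch\"utzenberger \cite{LS} in type $A$. Choi, Kim and Lee \cite{CKL} treat type $C$ and part of type $B$. See \cite{Pat} for an approach by hyperbolic localization and \cite{BK} for a recent one through the Brylinski--Kostant filtration.
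\end{remark}

\begin{remark}
Our proof deforms $K$ to the transition matrix from Weyl characters to Macdonald polynomials, and factors that matrix by crossing walls. The idea that such walls are crossed by Kazhdan--Lusztig involutions is due to Gorsky and Negu\c{t} \cite{GN}, in the setting of Hilbert schemes. Related wall-crossing formulas are in \cite{SZZ} for the Springer resolution and in \cite{DV} for Hodge filtrations. The operators of Section \ref{sec:wall} satisfy the relations of a monodromic Hecke algebra in the sense of \cite{LY}. We claim no originality for this technique, and we prove the version that we need. Factorization by slopes is modelled on the Harder--Narasimhan recursion \cite{Rei}. The point of this paper is that the factors become positive and bounded in the Hall--Littlewood limit.
\end{remark}

\subsection{Structure of the paper.}
In Section \ref{sec:def} we factor matrices by slopes and construct the Casimir bases. Section \ref{sec:anti} collects what we need about the groups $W_\tau$ and their antispherical modules. In Section \ref{sec:wall} we factor the Macdonald transition matrix. In Section \ref{sec:pos} we pass to the limit and prove Theorems \ref{thm:pos} and \ref{thm:e}. Theorem \ref{thm:finite} is proved in Section \ref{sec:local}.

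\section{Definition of the Casimir bases}\label{sec:def}

\subsection{Kostka--Foulkes polynomials.}
Let $\kpf_q(\nu)$ be the coefficient of $e^\nu$ in $\prod_{\alpha\in\Phi^+}(1-qe^\alpha)^{-1}$. By \cite{Lus,Kat}, the polynomials in \eqref{eq:K} are
\begin{equation}\label{eq:kpf}
K_{\lambda,\mu}(q)=\sum_{w\in W_f}(-1)^{\ell(w)}\kpf_q\big(w(\lambda+\rho)-\mu-\rho\big).
\end{equation}
They are also the coefficients of the Weyl character $\chi_\lambda$ in the basis of Hall--Littlewood polynomials. For $\mu<\lambda$, the polynomial $K_{\lambda,\mu}$ has no constant term and has degree at most $\hgt(\lambda-\mu)$.

Let $\mu<\lambda$ be dominant and put $\nu=\lambda-\mu$. Then
\begin{equation}\label{eq:c}
2c(\lambda)-2c(\mu)=|\lambda|^2-|\mu|^2+2(\nu,\rho),\qquad |\lambda|^2-|\mu|^2=|\nu|^2+2(\nu,\mu)\ge|\nu|^2 .
\end{equation}
In particular $c(\lambda)-c(\mu)>(\nu,\rho)\ge\hgt(\nu)$.

\subsection{Factorization by slopes.}
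Let $R$ be a commutative ring. Let $\calG(R)$ be the group of matrices $M$ indexed by $X^+$ such that $M_{\lambda,\lambda}=1$, $M_{\lambda,\mu}\in zR[[z]]$ for $\mu<\lambda$, and all other entries vanish. A monomial $z^d$ in $M_{\lambda,\mu}$ corresponds to the step $(\lambda,\mu,d)$, so it has a slope. We call $M$ \emph{pure of slope $\sigma$} if all its off-diagonal monomials have slope $\sigma$.

For $R=\bbQ[v,v^{-1}]$, we call $M$ \emph{tame} if the coefficient of $z^d$ in each entry has degree at most $2d$ in $v$. In that case, keeping only the coefficients of the monomials $v^{2d}z^d$ gives a matrix $\tp(M)\in\calG(\bbQ)$. Tame matrices form a subgroup.

\begin{lemma}\label{lem:HN}
Every $M\in\calG(R)$ is, in a unique way, an ordered product $\prod_\sigma M_\sigma$, where $M_\sigma$ is pure of slope $\sigma$ and the slopes decrease from left to right. If $M$ is tame, then each $M_\sigma$ is tame and $\tp(M_\sigma)=\tp(M)_\sigma$.
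\end{lemma}

\begin{proof}
Giving the matrices $M_\sigma$ amounts to giving an element $e_M(\lambda,\mu,d)\in R$ for each step. When the product is expanded, the coefficient of $z^d$ in its $(\lambda,\mu)$ entry is a sum over the finitely many paths from $\lambda$ to $\mu$ with $\sum d_i=d$. So the product equals $M$ if and only if
\begin{equation}\label{eq:rec}
e_M(\lambda,\mu,d)=[z^d]M_{\lambda,\mu}-\sum\ \prod_i e_M(\lambda_{i-1},\lambda_i,d_i),
\end{equation}
where the sum is over those paths that have at least two steps. All $d_i$ on the right are smaller than $d$. Both statements follow by induction on $d$.
\end{proof}

For $M=K$ and $z=q$ we obtain the integers $e=e_K$ of \eqref{eq:paths}. By \eqref{eq:rec} and induction, $e(\lambda,\mu,d)=0$ for $d>\hgt(\lambda-\mu)$. For an interval $I\subset\bbR_{>0}$, let $K_I$ be the ordered product of the $K_\sigma$ with $\sigma\in I$.

\begin{prop}\label{prop:B}
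The element $\bfB^\sigma_\lambda$ exists and is unique. It equals $\sum_\mu(K_{(0,\sigma]})_{\lambda,\mu}\bfH_\mu$. For $\sigma\ge\sigma'$ we have $\bfB^\sigma_\lambda=\sum_\mu(K_{(\sigma',\sigma]})_{\lambda,\mu}\bfB^{\sigma'}_\mu$. Moreover $\bfB^1_\lambda=\bfH_\lambda$, and $\bfB^\sigma_\lambda=\undH_\lambda$ for $\sigma\ge c(\lambda)$.
\end{prop}

\begin{proof}
The slope of $(\lambda,\mu,d+d')$ lies between the slopes of $(\lambda,\kappa,d)$ and $(\kappa,\mu,d')$. Hence the matrices whose slopes all lie in a given interval form a group. Since $K=K_{(\sigma,\infty)}K_{(0,\sigma]}$, we have
\[
\sum_\mu(K_{(0,\sigma]})_{\lambda,\mu}\bfH_\mu=\sum_\mu(K_{(\sigma,\infty)}^{-1})_{\lambda,\mu}\undH_\mu ,
\]
and this element satisfies Definition \ref{def:B}.

Suppose that the difference of two solutions is non-zero, and let $\mu$ be maximal in its support. The coefficients of $\bfH_\mu$ and of $\undH_\mu$ in the difference agree. Their monomials would satisfy two opposite inequalities, which is absurd.

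The transition formula is now clear. Steps with $e\ne0$ have slope greater than $1$, by \eqref{eq:c}. Steps between dominant weights that are at most $\lambda$ have slope at most $c(\lambda)$. This gives the last sentence.
\end{proof}

\section{Antispherical modules at rational slope}\label{sec:anti}

\subsection{Affine roots.}
The group $W_e=W_f\ltimes X$ acts on $X_\bbR=X\otimes\bbR$, and on functions by $(w\phi)(\xi)=\phi(w^{-1}\xi)$. The \emph{affine roots} are the functions $a=\alpha^\vee+k$, with $\alpha\in\Phi$ and $k\in\bbZ$. Such a root is \emph{positive} if it is positive on the alcove
\[
C=\{\xi: 0<\pa{\xi}{\alpha}<1\text{ for all }\alpha\in\Phi^+\}.
\]
Let $S\supset S_f$ be the simple reflections of the affine and finite Weyl groups, let $a_s$ be the simple root of $s\in S$, and let $\Omega$ be the stabilizer of $C$.

The \emph{inversions} of $w\in W_e$ are the positive roots that are negative on $wC$. For a reduced expression $w=s_1\cdots s_n\pi$ with $\pi\in\Omega$, they are the roots
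\begin{equation}\label{eq:inv}
b_i=s_1\cdots s_{i-1}(a_{s_i}),\qquad 1\le i\le n .
\end{equation}
For $\xi\in X$, let $u_\xi$ be the shortest element with $u_\xi(0)=\xi$. Its inversions are the positive roots that are negative at $\xi$. For $\xi=\lambda+\rho$ with $\lambda\in X^+$, we have $u_\xi=t_\xi w_0$, where $t_\xi$ is the translation.

Let $\calF$ be the $\bbQ$-span of the affine roots and of the function $|\xi|^2$. For $\phi\in\calF$ and an affine root $a$ with reflection $s_a$, define $\pa{\phi}{a}\in\bbQ$ by
\[
\phi-s_a\phi=\pa{\phi}{a}\,a .
\]
This pairing is $W_e$-invariant, and it is an integer when $\phi$ is an affine root. The example that matters is
\begin{equation}\label{eq:phi}
\phi_\tau(\xi)=-\tfrac12\tau|\xi|^2,\qquad \pa{\phi_\tau}{a}=\tfrac12\tau k(\alpha,\alpha)\quad\text{for }a=\alpha^\vee+k .
\end{equation}

We call $a$ \emph{$\phi$-integral} if $\pa{\phi}{a}\in\bbZ$. The reflections in the $\phi$-integral roots generate a Coxeter group $W_\phi$, whose positive roots are the positive $\phi$-integral roots. Let $C_\phi\supset C$ be its fundamental chamber. Let $\calH_\phi$ be its Hecke algebra, with standard basis $H_x$, relation $H_s^2=(v^{-1}-v)H_s+1$, and involution $\overline{v}=v^{-1}$, $\overline{H_s}=H_s^{-1}$. For $x\in W_\phi$ we have $\pa{x\phi}{a}\equiv\pa{\phi}{a}$ modulo $\bbZ$ for all $a$.

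When $\phi=\phi_\tau$ we write $W_\tau$, $C_\tau$ and $\calH_\tau$. This is the group of Section \ref{sec:paths}, and $S_f$ is contained in its set of simple reflections. Lengths of elements of $W_\tau$ are taken in $W_\tau$.

\subsection{The polynomials $r^\tau_{\mu,\lambda}$.}
Call $x\in W_\tau$ \emph{dominant} if $xC_\tau$ lies in the dominant chamber. The antispherical module is the right $\calH_\tau$-module generated by a vector $N_1$ with $N_1H_s=-vN_1$ for $s\in S_f$. It has a basis $N_x=N_1H_x$ indexed by the dominant elements, and a self-dual basis $\underline N_x=\sum_y n_{y,x}N_y$. The latter satisfies $n_{x,x}=1$ and
\begin{equation}\label{eq:npos}
n_{y,x}\in v\,\bbN[v]\qquad\text{for }y\ne x .
\end{equation}
See \cite[\S3]{Soe} for the definitions, and \cite{KT} or \cite{LW} for the positivity.

Fix an orbit of $W_\tau$ in $X$. Let $\xi_0$ be its point in the closure of $C_\tau$. Let $W_J$ be the stabilizer of $\xi_0$, with simple reflections $J$ and longest element $w_J$. If $\lambda\in X^+$ and $\lambda+\rho$ is in the orbit, let $x_\lambda$ be the shortest element with $x_\lambda\xi_0=\lambda+\rho$. Then $A_\lambda=x_\lambda w_JC_\tau$. Put
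\[
\underline H_J=\sum_{z\in W_J}v^{\ell(w_J)-\ell(z)}H_z,\qquad N_\lambda=N_{x_\lambda}\underline H_J .
\]
The $N_\lambda$ form a basis of the space of vectors on which all $H_s$ with $s\in J$ act by $v^{-1}$. This space is stable under the involution and contains $\underline N_{x_\lambda w_J}$. Therefore
\begin{equation}\label{eq:nr}
\underline N_{x_\lambda w_J}=\sum_\mu n^\tau_{\mu,\lambda}N_\mu,\qquad\text{and we can write}\qquad \overline{N_\lambda}=\sum_\mu r^\tau_{\mu,\lambda}N_\mu .
\end{equation}
For weights in different orbits we set $r^\tau_{\mu,\lambda}=0$.

Let $\psi$ be a linear map from $\calH_\tau$ to a vector space over a field containing $\bbZ[v,v^{-1}]$. Suppose that
\begin{equation}\label{eq:psi}
\psi(H_sh)=-v\,\psi(h)\quad(s\in S_f),\qquad \psi(hH_s)=v^{-1}\psi(h)\quad(s\in J).
\end{equation}
If $x\xi_0$ is fixed by a reflection of $W_f$, the two rules force $\psi(H_x)=0$. Otherwise $x=wx_\mu z$ for unique $w\in W_f$, $\mu\in X^+$ and $z\in W_J$. The lengths add, so $\psi(H_x)=(-v)^{\ell(w)}v^{-\ell(z)}\psi(H_{x_\mu})$. The map $h\mapsto N_1h\underline H_J$ is one example of such a $\psi$. Hence every $\psi$ satisfying \eqref{eq:psi} also satisfies
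\begin{equation}\label{eq:univ}
\psi(\overline{H_{x_\lambda}})=\sum_\mu r^\tau_{\mu,\lambda}\,\psi(H_{x_\mu}).
\end{equation}

\subsection{Walks.}\label{sec:walks}
The following description of $r^\tau_{\mu,\lambda}$ is a form of Deodhar's \cite{Deo}. Fix a reduced expression $x_\lambda=s_1\cdots s_n$ in $W_\tau$. A \emph{walk} is a sequence of dominant elements $1=y_0,y_1,\dots,y_n$ that obeys these rules, where $y=y_{i-1}$ and $s=s_i$:
\begin{itemize}
\item if $ys<y$, then $y_i=ys$ (a \emph{descent});
\item if $ys>y$ and $ys$ is dominant, then $y_i=ys$ (an \emph{ascent}) or $y_i=y$ (a \emph{fold});
\item if $ys$ is not dominant, then $y_i=y$ (a \emph{bounce}).
\end{itemize}
Write $\mathsf f$ and $\mathsf b$ for the numbers of folds and bounces.

\begin{lemma}\label{lem:walks}
We have
\[
r^\tau_{\mu,\lambda}=\sum (v-v^{-1})^{\mathsf f}\,(-v^{-1})^{\mathsf b}\,v^{-\ell(z)},
\]
where the sum is over the walks with $y_n=x_\mu z$ and $z\in W_J$. The degree of $r^\tau_{\mu,\lambda}$ is at most $\ell(w_0)$. If $r^\tau_{\mu,\lambda}\ne0$, then $d=\tau(c(\lambda)-c(\mu))$ is an integer, and $\lambda-\mu$ is a sum of at most $d$ positive roots.
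\end{lemma}

\begin{proof}
In the three cases above, $N_yH_s^{-1}$ equals $N_{ys}$, then $N_{ys}+(v-v^{-1})N_y$, then $-v^{-1}N_y$. The formula follows by expanding $\overline{N_\lambda}=N_1H_{s_1}^{-1}\cdots H_{s_n}^{-1}\underline H_J$.

For the degree it suffices to show that $\mathsf f-\mathsf b\le\ell(w_0)$. Let $g_i\in W_f$ be the linear part of $y_i(s_1\cdots s_i)^{-1}$. It does not change at an ascent or a descent. Let $a$ be the simple root of $s_i$ in $W_\tau$. Since $x_\lambda$ is dominant, the root $s_1\cdots s_{i-1}(a)$ has linear part $-\beta^\vee$ with $\beta\in\Phi^+$. So $y_{i-1}(a)$ has linear part $-g_{i-1}\beta^\vee$, and $g_i=g_{i-1}s_\beta$ at a fold or a bounce.

At a fold, $y_{i-1}(a)$ is a positive root whose hyperplane meets the open dominant chamber. Thus $g_{i-1}\beta>0$, and $\ell(g_i)>\ell(g_{i-1})$. At a bounce, $y_{i-1}(a)$ is a simple coroot of $\Phi$. Thus $g_ig_{i-1}^{-1}\in S_f$, and $\ell(g_i)\ge\ell(g_{i-1})-1$. Therefore $\mathsf f-\mathsf b\le\ell(g_n)\le\ell(w_0)$.

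If $r^\tau_{\mu,\lambda}\neq0$, then $x_\mu\le x_\lambda$. So these two elements are joined by a chain of Bruhat covers between dominant elements \cite[Theorem 2.5.5]{BB}. Each cover is a reflection in a hyperplane $\pa{\xi}{\alpha}=k$ of $W_\tau$, with $\alpha\in\Phi^+$ and $k>0$. Going down the cover subtracts $i\alpha$ from the image of $\xi_0$, for some integer $i\ge0$. It lowers $\frac12\tau|\cdot|^2$ by $i\cdot\frac12\tau k(\alpha,\alpha)$, which is an integer and is at least $i$. Summing over the chain proves the last statement.
\end{proof}

\section{Crossing the walls}\label{sec:wall}

Let $P_\lambda(p,q)$ be the Macdonald polynomial \cite{Mac1}. It is $\chi_\lambda$ plus a combination of the $\chi_\mu$ with $\mu<\lambda$, and it is orthogonal to those $\chi_\mu$ for the weight
\[
\prod_{\alpha\in\Phi}\prod_{k\ge0}\frac{1-p^ke^\alpha}{1-qp^ke^\alpha}.
\]
Write $\chi_\lambda=\sum_\mu M_{\lambda,\mu}(p,q)P_\mu(p,q)$. The weight is a power series in $p$ and $q$, and its constant term makes the Weyl characters orthonormal up to a common scalar. So for $\mu<\lambda$ the entry $M_{\lambda,\mu}$ lies in $\bbQ[[p,q]]$ and has no constant term. At $p=0$ one gets the Hall--Littlewood polynomials, so $M(0,q)=K(q)$. Taking $z=p$, we conclude that
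\begin{equation}\label{eq:top}
M(p,pv^2)\text{ is tame,}\qquad\text{and}\qquad \tp M(p,pv^2)=K .
\end{equation}

In this section we find the factorization of $M(p,pv^2)$ by slopes. Define
\[
(R_\tau)_{\lambda,\mu}=p^{\tau(c(\lambda)-c(\mu))}\,v^{L_\tau(\lambda)-L_\tau(\mu)}\,r^\tau_{\mu,\lambda}(v).
\]
By Lemma \ref{lem:walks}, $R_\tau$ belongs to $\calG(\bbQ[v,v^{-1}])$ and is pure of slope $1/\tau$.

\begin{prop}\label{prop:product}
We have $M(p,pv^2)=\prod_{\tau\in\bbQ_{>0}}R_\tau$, with $\tau$ increasing from left to right.
\end{prop}

\subsection{The polynomial representation.}
Let $\bbK$ be the field generated over $\bbQ$ by the rational powers of $p$ and $v$. For $\phi\in\calF$ put
\[
\zeta(\phi)=p^{\phi(0)}\,v^{-2\,\partial_\rho\phi(0)},
\]
where $\partial_\rho$ is the derivative in the direction $\rho$. Thus $\zeta(\alpha^\vee+k)=p^kv^{-2\pa{\rho}{\alpha}}$, which is never $1$. We use the following facts about Cherednik's polynomial representation.

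\begin{theorem}[Cherednik, Macdonald]\label{thm:CM}
The space $V=\bbK[X]$ carries operators $H_s$ ($s\in S$) and $\pi\in\Omega$ that satisfy the relations of the extended affine Hecke algebra, with $H_s^2=(v^{-1}-v)H_s+1$. It has a basis $\{E_\xi\}_{\xi\in X}$ with the two properties below, where
\[
Z^\phi E_\xi=\zeta(u_\xi^{-1}\phi)E_\xi,\qquad I_s=H_s+(v^{-1}-v)\frac{Z^{a_s}}{1-Z^{a_s}},\qquad \varepsilon=\sum_{w\in W_f}(-v)^{\ell(w)}H_w .
\]
\begin{enumerate}
\item We have $E_0=1$, $\pi E_\xi=E_{\pi\xi}$ and $I_sE_\xi\in\bbK E_{s\xi}$. Moreover $I_sE_\xi=0$ if $s\xi=\xi$, and $I_sE_\xi=E_{s\xi}$ if $u_{s\xi}>u_\xi$.
\item There is a non-zero $D\in V$ such that, for all $\lambda\in X^+$,
\[
\varepsilon H_{u_{\lambda+\rho}}1=D\,\chi_\lambda,\qquad \varepsilon E_{\lambda+\rho}=D\,P_\lambda(p,pv^2).
\]
\end{enumerate}
\end{theorem}

Part (1) is the construction of nonsymmetric Macdonald polynomials by intertwiners \cite[\S2]{RY}. The parameters $(q,t)$ of that paper are our $(p^{-1},v^{-2})$, and its operators $T_i^\vee$, $Y^a$, $\tau_i^\vee$ are our $H_s$, $Z^a$, $I_s$.

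Part (2) is the Weyl character formula for Macdonald polynomials \cite[\S\S5.5--5.8]{Mac2}, combined with the invariance of $P_\lambda$ under inverting both parameters. We check that one $D$ serves for all $\lambda$. The operator $\varepsilon$ is ordinary antisymmetrization followed by multiplication by a fixed rational function, and $\varepsilon H_s=-v\varepsilon$ for $s\in S_f$. For $\xi=\lambda+\rho$, the operator $H_{w_0}H_{u_\xi}=H_{t_{w_0\xi}}$ is multiplication by $e^{w_0\xi}$. This gives the first identity. Next, $E_\xi-H_{u_\xi}1$ is a combination of vectors $H_{u_\eta}1$ with $u_\eta<u_\xi$. Since $u_\xi$ is minimal in its double coset,
\begin{equation}\label{eq:lower}
u_\eta<u_\xi\quad\Longrightarrow\quad \eta\text{ is $W_f$-conjugate to a dominant weight strictly below }\xi .
\end{equation}
So $\varepsilon$ sends these vectors into the span of the $D\chi_\mu$ with $\mu<\lambda$. This fixes the scalar in the second identity.

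If $s\xi\ne\xi$ then $u_{s\xi}=su_\xi$. So part (1) gives $I_sZ^\phi=Z^{s\phi}I_s$ and $\pi Z^\phi=Z^{\pi\phi}\pi$ for all $\phi\in\calF$.

\subsection{Deformed generators.}
For $t\in\bbQ$ put
\[
\sfH_s(t)=I_s-(v^{-1}-v)\frac{Z^{ta_s}}{1-Z^{a_s}} .
\]
Then $\sfH_s(1)=H_s$ and $\sfH_s(0)=H_s^{-1}$. We also have
\begin{align}
Z^\phi\,\sfH_s(t)\,Z^{-s\phi}&=\sfH_s\big(t+\pa{\phi}{a_s}\big),\label{eq:conj}\\
\sfH_s(t)\,\sfH_s(1-t)&=1,\label{eq:quad}\\
\sfH_s(t)\,1&=v^{1-2t}\qquad(s\in S_f).\label{eq:triv}
\end{align}
The first identity is immediate. In the second, the terms linear in $I_s$ cancel and the remaining terms do not depend on $t$, so it follows from the case $t=1$. The third holds because $I_s1=0$ and $Z^{a_s}1=v^{-2}$.

Write $\{t\}=t-\lfloor t\rfloor$. For $\phi\in\calF$ and a reduced expression $w=s_1\cdots s_n\pi$, put $t_i=\pa{\phi}{b_i}$, with $b_i$ as in \eqref{eq:inv}. Define
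\[
T^\phi_w=\sfH_{s_1}(1-\{t_1\})\cdots\sfH_{s_n}(1-\{t_n\})\,\pi,\qquad
\overline T{}^\phi_w=\sfH_{s_1}(\{-t_1\})\cdots\sfH_{s_n}(\{-t_n\})\,\pi .
\]
The two products differ only at the $\phi$-integral inversions, where the first has $H_s$ and the second has $H_s^{-1}$. By \eqref{eq:conj},
\begin{equation}\label{eq:untwist}
\begin{aligned}
Z^\phi\,T^\phi_w\,Z^{-w^{-1}\phi}&=\sfH_{s_1}(1+\lfloor t_1\rfloor)\cdots\sfH_{s_n}(1+\lfloor t_n\rfloor)\,\pi,\\
Z^\phi\,\overline T{}^\phi_w\,Z^{-w^{-1}\phi}&=\sfH_{s_1}(\lceil t_1\rceil)\cdots\sfH_{s_n}(\lceil t_n\rceil)\,\pi .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:braid}
The operators $T^\phi_w$ and $\overline T{}^\phi_w$ do not depend on the reduced expression. If $\ell(ww')=\ell(w)+\ell(w')$, then $T^\phi_{ww'}=T^\phi_wT^{w^{-1}\phi}_{w'}$, and likewise for $\overline T$.
\end{lemma}

\begin{proof}
The product rule holds for concatenated expressions, by definition. So it suffices to compare the two reduced expressions of the longest element of a finite dihedral group $\langle s,s'\rangle$. We may work with the right sides of \eqref{eq:untwist}.

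Move $\pa{\phi}{a_s}$ and $\pa{\phi}{a_{s'}}$ slightly upwards (for $T$) or downwards (for $\overline T$). This does not change the right sides, and now no $t_i$ is an integer. By \eqref{eq:conj} we may also translate $\phi$ by an element of $\bbZ a_s+\bbZ a_{s'}$. Every alcove of a rank two root system is a root lattice translate of an alcove at the origin. So we can arrange that $0<|t_i|<1$ for all $i$.

The $i$-th factor is now $H_{s_i}$ if $t_i>0$ and $H_{s_i}^{-1}$ if $t_i<0$. The sign of $t_i$ changes at most once along the sequence, and the other reduced expression lists the same roots in reverse order. After the inverse factors are moved to the opposite sides, the identity to be proved is the ordinary braid relation.
\end{proof}

Every $w\in W_e$ is uniquely a product $xu$, where $x\in W_\phi$ and $uC\subset C_\phi$. The $\phi$-integral inversions of $w$ are then the inversions of $x$ in $W_\phi$.

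\begin{lemma}\label{lem:bar}
Suppose that $uC\subset C_\phi$. Let $\Psi\colon\calH_\phi\to\operatorname{End}(V)$ be the linear map with $\Psi(H_x)=T^\phi_{xu}$.
\begin{enumerate}
\item If $s\in S$ and $a_s$ is $\phi$-integral, then $\Psi(H_sh)=H_s\Psi(h)$.
\item For all $x\in W_\phi$ we have $\Psi(\overline{H_x})=\overline T{}^\phi_{xu}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), $s$ is a simple reflection of $W_\phi$ and $T^\phi_s=H_s$. Also $T^{s\phi}=T^\phi$, because these operators depend only on the numbers $\pa{\phi}{a}$ modulo $\bbZ$. We have $sxu>xu$ if and only if $sx>x$ in $W_\phi$, since both say that $a_s$ is not an inversion. The claim follows from Lemma \ref{lem:braid} and the quadratic relation.

We prove (2) for all $\phi$ and $u$ at once, by induction on the length of $w=xu$. Length zero is trivial. Choose $s\in S$ with $sw<w$, so that $\overline T{}^\phi_w=\overline T{}^\phi_s\,\overline T{}^{s\phi}_{sw}$.

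If $a_s$ is $\phi$-integral, then $\overline T{}^\phi_w=H_s^{-1}\Psi(\overline{H_{sx}})$ by induction. This equals $\Psi(\overline{H_x})$ by (1).

Suppose that $a_s$ is not $\phi$-integral. Then $s$ sends the positive $\phi$-integral roots onto the positive $s\phi$-integral roots. So conjugation by $s$ is an isomorphism of Coxeter groups $W_\phi\to W_{s\phi}$, and $suC\subset C_{s\phi}$. Write $\overline{H_x}=\sum_yc_yH_y$. Since $sw=(sxs)(su)$, induction gives $\overline T{}^{s\phi}_{sw}=\sum_yc_yT^{s\phi}_{syu}$. Now $\overline T{}^\phi_s=T^\phi_s$, and $T^\phi_sT^{s\phi}_s=1$ by \eqref{eq:quad}. With Lemma \ref{lem:braid}, this gives $T^\phi_sT^{s\phi}_{sw'}=T^\phi_{w'}$ for every $w'\in W_e$. Hence $\overline T{}^\phi_w=\sum_yc_yT^\phi_{yu}$.
\end{proof}

\subsection{One wall.}
Let $\lambda\in X^+$ and $\xi=\lambda+\rho$, and take a reduced expression $u_\xi=s_1\cdots s_n\pi$. Its inversions $b_i$ have positive constant terms. By \eqref{eq:phi}, $\pa{\phi_\tau}{b_i}=\tau h_i$ for positive integers $h_i$. For rational $\tau\ge0$ define
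\[
S^\tau_\lambda=\varepsilon\,\sfH_{s_1}(1+\lfloor\tau h_1\rfloor)\cdots\sfH_{s_n}(1+\lfloor\tau h_n\rfloor)\,\pi\,1\ \in V .
\]
This is a right-continuous step function of $\tau$, with finitely many jumps in any bounded interval. Its left limit $S^{\tau-}_\lambda$ at $\tau>0$ has $\lceil\tau h_i\rceil$ in place of $1+\lfloor\tau h_i\rfloor$.

\begin{lemma}\label{lem:wall}
For $\tau>0$ we have $S^{\tau-}_\lambda=\sum_\mu(R_\tau)_{\lambda,\mu}S^\tau_\mu$.
\end{lemma}

\begin{proof}
Write $\phi=\phi_\tau$, and drop it from the notation $T^\phi_w$. Integral means $\phi$-integral.

We first normalize the vectors $T_w1$. Let $w\in W_e$ and $\eta=w(0)$. Let $i(w)$ be the number of integral inversions of $w$ that vanish at $\eta$. Put
\[
\gamma(w)=\sum_b\Big(\{\pa{\phi}{b}\}-\tfrac12\Big),
\]
where $b$ runs over the non-integral affine roots that vanish at $\eta$ and are positive on $wC$. We have $\gamma(xw)=\gamma(w)$ for $x\in W_\tau$. We claim that
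\begin{equation}\label{eq:norm}
v^{\gamma(w)}\,T_w1=v^{-i(w)}\,v^{\gamma(u_\eta)}\,T_{u_\eta}1,
\end{equation}
and that the same holds for $\overline T$ when $i(w)=0$.

Indeed, $w\in u_\eta W_f$, and the inversions that $w$ has in addition to those of $u_\eta$ are its inversions $b$ that vanish at $\eta$. By \eqref{eq:triv}, each of them multiplies $T_{u_\eta}1$ by $v^{2\{\pa{\phi}{b}\}-1}$. For integral $b$ this is $v^{-1}$. For non-integral $b$, the term of $b$ in $\gamma(u_\eta)$ is replaced in $\gamma(w)$ by the term of $-b$, which is its negative. This lowers $\gamma$ by $2\{\pa{\phi}{b}\}-1$, and the claim follows.

Put $U_\eta=v^{\gamma(u_\eta)}\varepsilon T_{u_\eta}1$, and define $\overline U_\eta$ in the same way using $\overline T$. Take $\xi_0$ and $J$ as in Section \ref{sec:anti} for the orbit of $\lambda+\rho$. The element $u=u_{\xi_0}$ has no integral inversions, so Lemma \ref{lem:bar} applies to it. Define
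\[
\psi(h)=v^{\gamma(u)}\,\varepsilon\,\Psi(h)\,1,\qquad h\in\calH_\tau .
\]
If $x$ is minimal in $xW_J$ and $z\in W_J$, then $i(xzu)=\ell(z)$. So \eqref{eq:norm} gives $\psi(H_{xz})=v^{-\ell(z)}U_{x\xi_0}$. This implies the second rule in \eqref{eq:psi}. The first rule follows from Lemma \ref{lem:bar}(1). By Lemma \ref{lem:bar}(2) and \eqref{eq:norm}, $\psi(\overline{H_{x_\lambda}})=\overline U_{\lambda+\rho}$. Therefore \eqref{eq:univ} reads
\begin{equation}\label{eq:U}
\overline U_{\lambda+\rho}=\sum_\mu r^\tau_{\mu,\lambda}\,U_{\mu+\rho}.
\end{equation}

It remains to compare $S^\tau_\mu$ with $U_\eta$, for $\eta=\mu+\rho$ in our orbit. Since $\phi$ is $W_f$-invariant, $Z^\phi$ commutes with $\varepsilon$. By \eqref{eq:untwist},
\[
S^\tau_\mu=\zeta(u_\eta^{-1}\phi)^{-1}\,v^{-\gamma(u_\eta)}\,Z^\phi U_\eta ,
\]
and $S^{\tau-}_\mu$ is obtained from $\overline U_\eta$ in the same way. From $u_\eta=t_\eta w_0$ we get
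\[
\zeta(u_\eta^{-1}\phi)^{-1}=p^{\tau|\eta|^2/2}\,v^{2\tau(\eta,\rho)} .
\]
The roots that vanish at $\eta$ and are positive on $u_\eta C$ are $b=\pa{\eta}{\alpha}-\alpha^\vee$ for $\alpha\in\Phi^+$. They satisfy $\pa{\phi}{b}=\tau(\eta,\alpha)$, and exactly $\ell(w_J)$ of them are integral. Hence
\[
2\tau(\eta,\rho)-\gamma(u_\eta)=L_\tau(\mu)+\tfrac12\big(\ell(w_0)-\ell(w_J)\big).
\]
So $S^\tau_\mu=p^{\tau c(\mu)}v^{L_\tau(\mu)}Z^\phi U_\eta$, up to a scalar that depends only on the orbit. Substituting in \eqref{eq:U} proves the lemma.
\end{proof}

\subsection{All the walls.}

\begin{proof}[Proof of Proposition \ref{prop:product}]
We have $S^0_\lambda=\varepsilon H_{u_{\lambda+\rho}}1=D\chi_\lambda$. By Lemma \ref{lem:wall}, for every rational $\tau_0>0$,
\begin{equation}\label{eq:partial}
D\chi_\lambda=\sum_{\mu\le\lambda}\Big(\prod_{0<\tau\le\tau_0}R_\tau\Big)_{\lambda,\mu}S^{\tau_0}_\mu .
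\end{equation}
Only finitely many factors act non-trivially on the weights that are at most $\lambda$. We now let $\tau_0$ tend to infinity.

Let $\xi=\mu+\rho$ and $\phi=\phi_{\tau_0}$. Theorem \ref{thm:CM}(1) gives
\[
T^\phi_{u_\xi}1=E_\xi+\sum_{u_\eta<u_\xi}f_\eta E_\eta .
\]
Each factor of $T^\phi_{u_\xi}$ is some $\sfH_s(t)$ with $0\le t\le1$. So the order of $f_\eta$ at $p=0$ is bounded below independently of $\tau_0$. The vector $S^{\tau_0}_\mu$ is obtained by applying $\zeta(u_\xi^{-1}\phi)^{-1}Z^\phi$ and then $\varepsilon$. The first operator fixes $E_\xi$. It multiplies $E_\eta$ by $p^{\tau_0(|\xi|^2-|\eta|^2)/2}$ times a power of $v$, and $|\eta|<|\xi|$ by \eqref{eq:lower}.

Therefore $S^{\tau_0}_\mu$ converges to $\varepsilon E_\xi=DP_\mu(p,pv^2)$ in the topology given by the order at $p=0$. Passing to the limit in \eqref{eq:partial} proves the proposition.
\end{proof}

\section{Positivity}\label{sec:pos}

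Fix $\tau$, and put $j(\lambda,\mu)=2\tau(c(\lambda)-c(\mu))-L_\tau(\lambda)+L_\tau(\mu)$. This function is additive: $j(\lambda,\mu)=j(\lambda,\kappa)+j(\kappa,\mu)$.

By Proposition \ref{prop:product} and the uniqueness in Lemma \ref{lem:HN}, $R_\tau$ is the factor of slope $1/\tau$ of $M(p,pv^2)$. By \eqref{eq:top} and the second part of that lemma, $R_\tau$ is tame and $\tp(R_\tau)=K_{1/\tau}$. This means that, for every step $(\lambda,\mu,d)$ of slope $1/\tau$,
\begin{equation}\label{eq:er}
\deg r^\tau_{\mu,\lambda}\le j(\lambda,\mu),\qquad e(\lambda,\mu,d)=[v^{j(\lambda,\mu)}]\,r^\tau_{\mu,\lambda}.
\end{equation}
The polynomial $r^\tau_{\mu,\lambda}$ has coefficients of both signs. We show that the one in \eqref{eq:er} is a Kazhdan--Lusztig coefficient.

\begin{proof}[Proof of Theorem \ref{thm:e}]
If $\lambda+\rho$ and $\mu+\rho$ lie in different orbits of $W_\tau$, then $r^\tau_{\mu,\lambda}=n^\tau_{\mu,\lambda}=0$, and we are done by \eqref{eq:er}. So we work in one orbit, and we omit $\tau$ from the notation. We prove by induction on $\hgt(\lambda-\mu)$ that, for $\mu<\lambda$ and $j=j(\lambda,\mu)$,
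\[
\deg n_{\mu,\lambda}\le j\qquad\text{and}\qquad [v^j]\,n_{\mu,\lambda}=[v^j]\,r_{\mu,\lambda}.
\]
Self-duality of the first element in \eqref{eq:nr} says that
\[
n_{\mu,\lambda}-\overline{n_{\mu,\lambda}}=r_{\mu,\lambda}+\sum_{\mu<\kappa<\lambda}\overline{n_{\kappa,\lambda}}\;r_{\mu,\kappa}.
\]
Suppose that $n_{\kappa,\lambda}\ne0$. By \eqref{eq:npos} and induction, $1\le\deg n_{\kappa,\lambda}\le j(\lambda,\kappa)$. By \eqref{eq:er}, the term indexed by $\kappa$ then has degree at most
\[
-1+j(\kappa,\mu)=-1+j-j(\lambda,\kappa)\le j-2 .
\]
So $n_{\mu,\lambda}-\overline{n_{\mu,\lambda}}$ has degree at most $j$, and it has the same coefficient of $v^j$ as $r_{\mu,\lambda}$.

Recall that $n_{\mu,\lambda}\in v\bbZ[v]$. If $j\ge1$, both claims follow at once. If $j\le0$, the degree bound forces $n_{\mu,\lambda}=0$, and then $[v^j]\,r_{\mu,\lambda}=0$ as well. This completes the induction. The theorem follows from \eqref{eq:er} and \eqref{eq:npos}.
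\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
By Theorem \ref{thm:e}, every $K_\sigma$ has entries in $\bbN[q]$. Hence so does $K_{(\sigma',\sigma]}$. Now apply Proposition \ref{prop:B}.
\end{proof}

\begin{ex}
We return to Section \ref{sec:example}, where $c(\lambda)-c(\mu)=6$. The pairings of $\lambda+\rho$ and of $\mu+\rho$ with the positive roots are, respectively,
\[
1,2,2,2,3,3,3,5,5,5,7,8\qquad\text{and}\qquad 1,1,1,2,3,3,3,4,4,4,5,7 .
\]
The four steps $(\lambda,\mu,d)$ with $d\le4$ have the following data.
\[
\begin{array}{||c||c|c|c||c||}\hline
d&\tau&L_\tau(\lambda)-L_\tau(\mu)&j&e(\lambda,\mu,d)\\ \hline\hline
1&1/6&1&1&1\\ \hline
2&1/3&1&3&0\\ \hline
3&1/2&4&2&2\\ \hline
4&2/3&7&1&1\\ \hline
\end{array}
\]
The last column was found in Section \ref{sec:example}. For $d=1,2,4$, the alcove $A_\lambda$ covers $A_\mu$ in the Bruhat order of $W_\tau$. So $n^\tau_{\mu,\lambda}=v$, in agreement with Theorem \ref{thm:e}. For $d=3$, the theorem tells us that $n^{1/2}_{\mu,\lambda}$ has leading term $2v^2$.
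\end{ex}

\section{The local multiplicities}\label{sec:local}

\subsection{Finiteness.}

\begin{proof}[Proof of Theorem \ref{thm:finite}(1)]
Let $e(\lambda,\mu,d)\ne0$, and put $\nu=\lambda-\mu$. By \eqref{eq:er} and Lemma \ref{lem:walks}, we have $\hgt(\nu)\le md$ and $j\le\ell(w_0)$. Using \eqref{eq:c}, we get
\[
j=\tau\big(|\lambda|^2-|\mu|^2\big)+\sum_{\alpha\in\Phi^+}\Big(\{\tau(\lambda+\rho,\alpha)\}-\{\tau(\mu+\rho,\alpha)\}\Big)>\tau\big(|\lambda|^2-|\mu|^2\big)-\ell(w_0).
\]
Thus $\tau(|\lambda|^2-|\mu|^2)<2\ell(w_0)$. The numbers $(\nu,\alpha)$ are integers, so
\[
2(\nu,\rho)=\sum_{\alpha\in\Phi^+}(\nu,\alpha)\le\sum_{\alpha\in\Phi^+}(\nu,\alpha)^2=g\,|\nu|^2\le g\big(|\lambda|^2-|\mu|^2\big).
\]
By \eqref{eq:c} again, $2d\le(g+1)\,\tau(|\lambda|^2-|\mu|^2)<2(g+1)\,\ell(w_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}(2)]
The recursion \eqref{eq:rec} computes $e(\lambda,\lambda-\nu,d)$ from two kinds of data.

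The first is the list of those $\nu'$ with $0\le\nu'\le\nu$ for which $\lambda-\nu'$ is dominant, together with the Kostka--Foulkes polynomials between these weights. Suppose that $\pa{\lambda}{\alpha}\ge3\hgt(\nu)$ for a simple root $\alpha$. Then $\pa{\lambda-\nu'}{\alpha}\ge\hgt(\nu)$ for all $\nu'$. So $\alpha$ does not affect dominance, and no $w\ge s_\alpha$ contributes to \eqref{eq:kpf}. The other terms of \eqref{eq:kpf} do not involve $\pa{\lambda}{\alpha}$. Hence the first kind of data depends only on the numbers $\min(\pa{\lambda}{\alpha},3\hgt(\nu))$ for simple $\alpha$.

The second is the outcome of finitely many comparisons of slopes. Each comparison is the sign of an affine-linear function of $\lambda$, because $c(\lambda-\nu')-c(\lambda-\nu'')$ is affine-linear in $\lambda$.
\end{proof}

\subsection{Steps off the walls.}
Let $(\lambda,\mu,d)$ be a step of slope $1/\tau$. Suppose that $\lambda+\rho$ lies on no hyperplane of $W_\tau$, that is, $\tau(\lambda+\rho,\alpha)\notin\bbZ$ for all $\alpha\in\Phi^+$. We may assume that $\mu+\rho$ is in the same orbit, since otherwise $e(\lambda,\mu,d)=0$.

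Take a reduced expression $x_\lambda=s_1\cdots s_n$ in $W_\tau$. Start with $y=x_\mu$ and read the letters $s_n,\dots,s_1$. At the letter $s$, replace $y$ by $ys$ if $ys<y$, and otherwise leave $y$ unchanged. We say that this procedure \emph{succeeds} if it ends at $1$, and $ys$ is dominant every time that $y$ is left unchanged.

\begin{prop}\label{prop:regular}
In this situation, $e(\lambda,\mu,d)=1$ if the procedure succeeds and $j=\ell(x_\lambda)-\ell(x_\mu)$. Otherwise $e(\lambda,\mu,d)=0$.
\end{prop}

\begin{proof}
Here $J=\emptyset$. If $x_\mu\not\le x_\lambda$, then no walk ends at $x_\mu$ and the procedure fails, so there is nothing to prove. Assume that $x_\mu\le x_\lambda$, and put $\delta=\ell(x_\lambda)-\ell(x_\mu)$.

For a walk ending at $x_\mu$, the number $\delta-\mathsf f-\mathsf b$ is twice the number of descents. A walk without descents is recovered from its endpoint by the procedure above. By the lifting property of the Bruhat order, the procedure ends at $1$. So there is exactly one walk to $x_\mu$ without descents.

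By Lemma \ref{lem:walks}, it follows that $\overline{r^\tau_{\mu,\lambda}}$ has degree exactly $\delta$. The matrix $R_\tau^{-1}$ is obtained from $R_\tau$ by replacing $r^\tau$ with $\overline{r^\tau}$, because the involution has order two. It is tame, being the inverse of a tame matrix. Therefore $\delta\le j$.

On the other hand, Lemma \ref{lem:walks} shows that $\deg r^\tau_{\mu,\lambda}\le\delta$. The coefficient of $v^\delta$ is $1$ if the walk without descents has no bounce, which means that the procedure succeeds. It is $0$ otherwise. The proposition follows from \eqref{eq:er}.
\end{proof}

This proves Theorem \ref{thm:finite}(3).

\end{document}
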